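\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Facility Location at the Optimal Ratio\\ in Nearly Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give two randomized algorithms for metric uncapacitated facility location. Let $\alpha_*\approx1.463$ be the hardness threshold of the problem. The first algorithm reads a table of distances on $n$ points. It runs in $\tilde O(n^2)$ expected time, and its expected ratio is below $\alpha_*$, with no additive $\ep$. This guarantee previously required cubic time. The second algorithm works in the shortest-path metric of a graph with $m$ edges, and has ratio $\alpha_*+\ep$ in $m(\ep^{-1}\log n)^{O(1)}$ time. The best ratio previously known in nearly linear time on graphs was $1.62$. The second algorithm also attains, up to $1+\ep$, the whole optimal tradeoff between facility and connection costs.
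\end{abstract}

\section{Introduction}

An approximation algorithm is measured by its ratio and by its running time, and progress on one is usually paid for in the other. Metric facility location is a good example. Jain, Mahdian, Markakis, Saberi and Vazirani~\cite{JMMSV} showed that a greedy algorithm achieves ratio $1.61$ in $O(n^3)$ time. Their algorithm was soon made to run in nearly linear time, with ratio $1.62$. Recently the ratio was brought down to the hardness threshold $\alpha_*$, the root of $\alpha=1+2e^{-\alpha}$, but by slower algorithms. These take cubic time to reach $\alpha_*$ itself. Even with an additive $\ep$, they take quadratic time on sparse graphs.

In this paper we obtain the optimal ratio and nearly linear time together.

\subsection{Solving and rounding by sampling}

The algorithms that reach the threshold solve a linear program and round its solution. There are two obstacles to doing this quickly.

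The first is accuracy. With $n_f$ facilities, the known rounding beats $\alpha_*$ by about $n_f^{-1/2}$, so the LP must be solved to that accuracy. The solvers of~\cite{Young,HMM} make about $\ep^{-2}$ passes over the input. We replace the passes by a random process in which cities and facilities exchange single messages. The principle is that of Grigoriadis and Khachiyan~\cite{GrK} and of Koufogiannakis and Young~\cite{KY}. It does not apply directly, because each city gives rise to about $1/\ep$ nested covering constraints. Our main device is to let a city stop listening to the facilities that it does not currently need. A telescoping argument then shows that all its constraints together cost no more time than one would.

The second obstacle is that the distances of a sparse graph cannot be written down in the time allowed. We therefore carry out both the solving and the rounding using only distances to random sets. Each such set needs one run of Dijkstra's algorithm.

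\subsection{The facility location problem}

An instance has $n_f$ \emph{facilities} and $n_c$ \emph{cities} in a metric $d$, and an opening cost $f_i\ge0$ for each facility $i$. We seek a nonempty set $S$ of facilities minimizing $\cost(S)=\sum_{i\in S}f_i+\sum_jd(j,S)$. The two sums are the \emph{facility cost} and the \emph{connection cost}.

Shmoys, Tardos and Aardal~\cite{STA} gave the first constant ratio. After the $1.61$ of~\cite{JMMSV} came $1.52$~\cite{MYZ}, $1.5$~\cite{BA} and $1.488$~\cite{Li}. Guha and Khuller~\cite{GK} showed that constant ratios below $\alpha_*$ are impossible under a standard complexity assumption.

The gap was closed in 2026. Building on the iterative rounding of Byrka et al.~\cite{Byrka}, a paper of OpenAI~\cite{OAI} on $k$-median gave a rounding that implies ratio $\alpha_*+\ep$. Hajiaghayi, Mahdian and Mirrokni~\cite{HMM} then obtained expected ratio $\alpha_*-\Omega(n_f^{-1/2})$ in $O(n_f^2n_c)$ expected time, and $\alpha_*+\ep$ in $O(n_f^2+n_fn_c/\ep^2)$ expected time. They also have a deterministic algorithm with the former ratio and quartic running time. They show that the integrality gap of the LP is $\alpha_*-\Theta(n_f^{-1/2})$.

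When distances are read from a table, every constant ratio requires a quadratic number of them to be read~\cite{BCIS,HMM}. That bound does not apply to graphs. There Thorup~\cite{Thorup} obtained ratio $1.62$ in $\tilde O(m)$ time, which to our knowledge has remained the best ratio in nearly linear time.

\subsection{Our results}

Algorithm 1 is for metrics in which any distance can be looked up. With $n=n_f+n_c$, it has expected ratio $\alpha_*-\Omega(n_f^{-1/2})$ and expected running time $\tilde O(n_fn)$ (Theorem~\ref{main1}). The time is optimal up to logarithmic factors, and the ratio is optimal for the LP up to the constant in its second term. The new part is a solver that finds a $(1+\ep)$-approximate LP solution in $\tilde O(n_fn_c+n/\ep^2)$ time. For the rounding we quote~\cite{HMM}.

Algorithm 2 is for the shortest-path metric of a connected undirected graph with $n$ vertices, $m$ edges and nonnegative lengths. It has ratio $\alpha_*+\ep$ with high probability, in $m(\ep^{-1}\log n)^{O(1)}$ time (Theorem~\ref{main2}). It extends to the whole optimal tradeoff curve (Theorem~\ref{tradeoff}). Its rounding rule, potential function and underlying inequality come from~\cite{OAI}, in the form given to them in~\cite{HMM}. What we add is a version that needs only sampled distances, and a short proof of the inequality. The analysis of Algorithm 2 is self-contained.

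We count real arithmetic operations, exponentials and random samples at unit cost. The notation $\tilde O$ hides powers of $\log(n/\ep)$, and $0<\ep\le1/10$ throughout.

\section{A covering program}\label{cover}

For a vector $y\ge0$ on the facilities, let $y(j,r)=\sum_{i:d(i,j)\le r}y_i$. Assigning city $j$ to the nearest unit of $y$ costs
\[ C_j(y)=\int_0^\infty(1-y(j,r))^+\,dr. \]
The standard LP relaxation minimizes $\cost(y)=f\cdot y+\sum_jC_j(y)$. We call its value $\LP$.

Let $\Lambda=\max_j\min_i(f_i+d(i,j))$, and let $S_0$ contain a minimizing facility for each city. In a graph, one run of Dijkstra's algorithm finds both. We have $\Lambda\le\LP\le\cost(S_0)\le n\Lambda$, so we may assume $\Lambda>0$. Put $\omega=\ep\Lambda/n$ and $r_\ell=\omega(1+\ep)^\ell$. Let $L=\tilde O(1/\ep)$ be the least index with $r_L\ge n\Lambda/\ep^2$.

A \emph{row} is a pair $e=(j,\ell)$ with $0\le\ell\le L$. Its \emph{penalty} is $g_e=\ep r_\ell$, and facility $i$ \emph{covers} it if $d(i,j)\le r_\ell$. In the following program we delete the facilities with $f_i>n\Lambda$, and raise the opening costs below $\omega$ to $\omega$:
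\begin{equation}\label{lp}
\begin{array}{ll}
\text{minimize}& f\cdot y+g\cdot s\\
\text{subject to}& y(j,r_\ell)+s_{(j,\ell)}\ge1\quad\text{for every row }(j,\ell),\\
& y,s\ge0.
\end{array}
\end{equation}
Let $(y^*,s^*)$ be an optimal solution with $y^*\le1$, and let $Z^*$ be its value.

\begin{lemma}\label{reduce}
We have $Z^*\le(1+O(\ep))\LP$. Conversely, let $(y,s)$ be feasible for \eqref{lp} with value $Z$, and put $\sigma=\max_js_{(j,L)}$. Then $\bar y=y+\sigma\mathbf 1_{S_0}$ satisfies $\cost(\bar y)\le(1+\ep)Z+\ep\Lambda$.
\end{lemma}
\begin{proof}
Take an optimal solution $y\le1$ of the relaxation. It uses no deleted facility, since moving that facility's mass to every member of $S_0$ would be cheaper. Raising the small costs adds at most $\ep\Lambda$. Put $s_{(j,\ell)}=(1-y(j,r_\ell))^+$. Since $\ep r_\ell=(1+\ep)(r_\ell-r_{\ell-1})$ for $\ell\ge1$, the penalties of city $j$ total at most $(1+\ep)C_j(y)+\ep\omega$.

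For the converse, $\sigma\ep r_L\le Z$, so the added mass costs at most $\sigma n\Lambda\le\ep Z$. Every city now has a unit of mass within distance $r_L$. On $[r_\ell,r_{\ell+1})$ the integrand of $C_j(\bar y)$ is at most $s_{(j,\ell)}$. Hence $C_j(\bar y)\le\omega+\sum_\ell\ep r_\ell s_{(j,\ell)}$.
\end{proof}

\section{Algorithm 1}

Put $\beta=1/(1+\ep)$. Let $W=\tilde O(1/\ep)$ be the least integer for which
\[ \eta:=\beta^W\Big(\sum_eg_e+\sum_if_i\Big)\le\ep\omega/n, \]
and let $K=\lceil W/\ep\rceil$. Each row has a counter $x_e\ge0$, and each facility has a counter $h_i\in\{0,\dots,W\}$. The counters determine the quantities
\[ w_e=g_e\beta^{x_e},\qquad Y_i=2\beta^{h_i},\qquad B_i=\sum_{e\text{ covered by }i}w_e. \]
One can think of $w_e$ as what row $e$ offers for being covered, and of $B_i$ as the total offer to $i$. The \emph{level} of facility $i$ for city $j$ is the least $\ell$ such that $i$ covers $(j,\ell)$, if there is one.

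\medskip\noindent\textbf{Algorithm 1}
\begin{enumerate}
\item Set all counters to $W$. Every city \emph{subscribes} to every facility that has a level for it.
\item Run the following continuous-time process until the $K$th tick.
\begin{enumerate}
\item \emph{Tickets.} At rate $Y_i$, facility $i$ issues a ticket, which is delivered to each subscriber $j$. If $i$ has level $\ell$ for $j$, add $1$ to $x_{(j,\ell')}$ for all $\ell'\ge\ell$. If now $x_{(j,\ell)}>W$, then $j$ unsubscribes from $i$.
\item \emph{Bids.} At rate $B_i/f_i$, facility $i$ receives a bid, and $h_i:=\max(h_i-1,0)$.
\item \emph{Ticks.} At rate $1$ there is a global tick. Set $h_i:=\min(h_i+1,W)$ for all $i$ and $x_e:=\max(x_e-1,0)$ for all $e$. Each city $j$ subscribes again to all facilities whose level $\ell$ has $x_{(j,\ell)}\le W$.
\end{enumerate}
\item Let $t_i$ be the number of tickets issued by $i$. Put $y=t/(K-W)$, take the least $s$ that is feasible with $y$, and form $\bar y$ as in Lemma~\ref{reduce}.
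\item Cap the entries of $\bar y$ at $1$, and round it by Lemma~\ref{hmm} below.
\end{enumerate}

Every event keeps $x_{(j,\ell)}$ nondecreasing in $\ell$. Thus, while $j$ is not subscribed to $i$, every row of $j$ covered by $i$ has counter above $W$. It follows that a ticket of $i$ reaches rows of total weight at least $B_i-\eta$.

\section{Analysis of Algorithm 1}

The \emph{drift} of a quantity is its expected rate of change. The process has bounded rates and lasts $K$ time units in expectation. So the expected change of any quantity used below is the expected integral of its drift.

\subsection{The cost of the fractional solution}

\begin{lemma}\label{cost1}
$\E\,\cost(\bar y)\le(1+O(\ep))\LP$.
\end{lemma}
\begin{proof}
Let $\hat s_e$ count the ticks that find $x_e=0$. At the end, $x_e$ equals $W-K+\hat s_e$ plus the number of tickets that reached $e$. Since $x_e\ge0$, the pair $(t,\hat s)/(K-W)$ is feasible for \eqref{lp}.

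Let $\Phi=\sum_ew_e/\ep+g\cdot\hat s$. A tick raises the term of row $e$ by exactly $w_e$, whether or not $x_e=0$. A ticket of $i$ lowers $\Phi$ by at least $\beta(B_i-\eta)$. So the drift of $\Phi$ is at most
\[ \textstyle\sum_ew_e-\beta\,Y\cdot B+2n\eta. \]

Let $\hat y=y^*/\beta\le2$ and $\Psi=\sum_if_i(Y_i/\ep+\hat y_ih_i)$. A bid raises $\Psi$ by at most $f_i(Y_i-\hat y_i)$. This holds also when $h_i=0$, because then $Y_i=2$. A tick changes the term of $i$ by $f_i(\hat y_i-\beta Y_i)$ if $h_i<W$. Otherwise the change is $0$, which exceeds that expression by at most $2\beta^Wf_i$. So the drift of $\Psi$ is at most
\[ Y\cdot B-\hat y\cdot B+f\cdot\hat y-\beta f\cdot Y+2\eta. \]

The drift of $f\cdot t$ is $f\cdot Y$. Therefore $\Phi+\beta\Psi+\beta^2f\cdot t$ has drift at most $\sum_ew_e-y^*\cdot B+f\cdot y^*+O(n\eta)$. Since $w_e\le g_e$,
\[ y^*\cdot B\ge\sum_ew_e(1-s^*_e)\ge\sum_ew_e-g\cdot s^*, \]
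and the drift is at most $Z^*+O(n\eta)$. The initial value is at most $WZ^*+3\eta/\ep$. Thus
\[ \beta^2\,\E[f\cdot t+g\cdot\hat s]\le(K+W)Z^*+O(K\omega). \]
Divide by $K-W$ and apply Lemma~\ref{reduce}.
\end{proof}

\subsection{The number of events}

The next lemma is the reason for the subscriptions.

\begin{lemma}\label{deliver}
At most $K+(L+1)W+n_f$ tickets are delivered to any one city.
\end{lemma}
\begin{proof}
Fix a city, write $x_\ell$ for its counters, and put $x_{-1}=0$. Let $k_\ell$ be the current number of facilities of level $\ell$ to which it is not subscribed. We claim that
\[ x_\ell-x_{\ell-1}\le W+k_\ell \]
at all times. The left side grows only when a ticket of level $\ell$ is delivered, and then by $1$. After such a delivery, either $x_\ell\le W$ or $k_\ell$ has also grown by $1$. The right side falls only when the city subscribes again, and then $x_\ell\le W$. This proves the claim.

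Summing over $\ell$ gives $x_L\le(L+1)W+n_f$. Every delivery raises $x_L$ by $1$, and each of the $K$ ticks lowers it by at most $1$.
\end{proof}

\begin{lemma}\label{bids}
Each facility issues $O(K)$ tickets and receives $O(K)$ bids in expectation.
\end{lemma}
\begin{proof}
The first statement follows from $Y_i\le2$. At most $K+W$ bids arrive while $h_i>0$, because each of them lowers $h_i$. Hence $\E\int B_i\mathbf 1[h_i>0]\le(K+W)f_i$.

The quantity $B_i/\ep$ is nonnegative and starts at no more than $\eta/\ep\le f_i$. Its drift is at most
\[ B_i-\beta Y_i(B_i-\eta)\le B_i\mathbf 1[h_i>0]-\tfrac12B_i\mathbf 1[h_i=0]+2\eta. \]
So $\E\int B_i\mathbf 1[h_i=0]=O(Kf_i)$ as well.
\end{proof}

\begin{lemma}\label{time1}
Steps 1--3 take $\tilde O(n_fn_c+n/\ep^2)$ expected time.
\end{lemma}
\begin{proof}
Each city sorts the facilities by distance and stores the prefix sums of $1/f_i$. Let $\pi_e$ be the sum of $1/f_i$ over the facilities that cover $e$. To generate a bid, we choose a row at rate $w_e\pi_e$. We then choose a covering facility with probability proportional to $1/f_i$, by binary search. This gives facility $i$ the rate $B_i/f_i$, and $B_i$ itself is never computed.

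Each city keeps its counters and the sums of $w_e\pi_e$ in a balanced tree with lazy updates. A delivery adds $1$ to a suffix of the counters. A tick subtracts $1$ from the positive counters, which also form a suffix. Each such operation multiplies the weights of the suffix by a common factor and takes logarithmic time. One more tree, over all cities and facilities, selects the next event.

Facilities keep lists of their subscribers. Each city keeps the facilities it has left in a heap ordered by level. A renewed subscription is charged to the delivery that ended the previous one.

Thus a tick takes $\tilde O(n)$ time, and a ticket, delivery or bid takes $\tilde O(1)$ time. Since $K$ and $LW$ are $\tilde O(\ep^{-2})$, Lemmas~\ref{deliver} and~\ref{bids} complete the proof.
\end{proof}

The triangle inequality has not been used so far. It enters through the following result, which combines ``Rounding 2'' and the ``random augmentation'' of~\cite{HMM}.

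\begin{lemma}[\cite{HMM}]\label{hmm}
There are an absolute constant $c>0$ and a randomized algorithm with the following property. Given access to all distances and a feasible solution of the standard LP of value $Z$, it finds a solution of expected cost at most $(\alpha_*-c/\sqrt{n_f})Z$ in $O(n_f^2+n_fn_c)$ expected time.
\end{lemma}

Take $\ep$ to be a sufficiently small constant times $n_f^{-1/2}$. Lemmas~\ref{cost1}, \ref{time1} and~\ref{hmm} then give our first result.

\begin{theorem}\label{main1}
Algorithm 1 runs in $\tilde O(n_f(n_f+n_c))$ expected time and finds a solution of expected cost at most $\big(\alpha_*-c/(2\sqrt{n_f})\big)\LP$.
\end{theorem}

\section{Algorithm 2}

We now turn to graphs, where facilities and cities are vertices. Step 1 solves \eqref{lp} by a parallel greedy method in the style of Luby and Nisan~\cite{LN} and Young~\cite{Young}. For this step, call each variable of \eqref{lp} a \emph{column}, with value $x_a$ and cost $c_a$. Let $X_e$ be the left side of the constraint of row $e$, and put $U=\lceil\ep^{-2}\ln(n(L+1))\rceil$. Rows are \emph{live} until they are retired. The \emph{score} of a column is
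\[ G_a=\frac1{c_a}\sum_{\text{live }e\text{ covered by }a}\exp(-\ep X_e). \]

Step 2 rounds the solution. A \emph{batch with intensities $z$} contains each facility $i$ independently with probability $1-e^{-z_i}$. Put
\[ \delta=\frac{\ep^2}{\ln(n/\ep)},\qquad T=\Big\lceil\frac{4\ln(n/\ep)}\delta\Big\rceil,\qquad \Omega=5\Big(\omega+\frac{\text{total edge length}}\ep\Big), \]
and for $v\in[0,1]$ define
\[ A(v)=3-2\int_0^1e^{-vs}ds,\qquad P(v)=\tfrac12A'(v)=\int_0^1se^{-vs}ds. \]
The function $A$ is concave, with $A(0)=1$ and $A(1)=1+2/e$. The function $P$ decreases from $1/2$ to $1-2/e$.

\medskip\noindent\textbf{Algorithm 2} (with a parameter $\gamma\ge1$)
\begin{enumerate}
\item Start with all rows live, $x_a=\min(1,\ep\Lambda/\sum_{a'}c_{a'})$ and $\lambda=n(L+1)/\min_ac_a$. Work in phases, with all columns \emph{active} at the start of each phase. Repeat:
\begin{enumerate}
\item Estimate each $X_e$ within a factor $1\pm1/U$, and retire the rows whose estimate is at least $U$. If no row is live, form $\bar y$ from $x/(U-1)$ by Lemma~\ref{reduce} and go to Step 2.
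\item Estimate each $G_a$ within a factor $e^{\pm O(\ep)}$, and deactivate the columns whose estimate is below $\lambda$.
\item Multiply each active $x_a$ by $1+1/U$. If no column is active, divide $\lambda$ by $1+\ep$ and begin a new phase.
\end{enumerate}
\item Set $z=(1+3\ep)\bar y$ and $S=\emptyset$. In round $\tau=0,\dots,T-1$, let $v=e^{-\delta\tau}$ and $P=P(v)$. For a set $B$ of facilities and a radius $\varrho$, put
\[ q_i(B,\varrho)=\min\Big(1,\ \frac1P\Big(1-\frac{\min(d(i,B)+\omega,\Omega)}\varrho\Big)^+\Big). \]
\begin{enumerate}
\item Draw $O(\delta^{-4}\log(n/\ep))$ trial batches with intensities $\delta z$. For each $i$, let $\varrho_i$ be the least radius at which the average of $q_i$ over the trials equals $\delta$.
\item Draw a fresh batch $B$ with intensities $\delta z$ and add it to $S$. Multiply each $z_i$ by $1-q_i(B,\varrho_i)$.
\end{enumerate}
\item Add to $S$ a batch with intensities $(\gamma-1)(1+3\ep)\bar y$. Return the cheaper of $S$ and $S_0$.
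\end{enumerate}

The average in Step 2(a) is continuous and monotone in $\varrho$. It is $0$ at $\varrho=\omega$ and $1$ at $\varrho=2\Omega$, and it is piecewise linear in $1/\varrho$. So $\varrho_i$ exists and can be found by sorting. Each batch needs one run of Dijkstra's algorithm, and Steps 2 and 3 take $m(\ep^{-1}\log n)^{O(1)}$ time. Step 3 is a randomized form of greedy augmentation (see~\cite{MYZ,HMM}).

\section{Analysis of Algorithm 2}

\subsection{The fractional solution}

\begin{lemma}\label{frac}
With high probability, Step 1 takes $m(\ep^{-1}\log n)^{O(1)}$ time and gives $\cost(\bar y)\le(1+O(\ep))\LP$.
\end{lemma}
\begin{proof}
We first obtain the estimates, by Cohen's method of size estimation~\cite{Cohen}. Suppose the vertices have nonnegative weights, and we want the weight $\Sigma$ of each ball of radius $r$ within a factor $1\pm\xi$. Sample a set with intensities $\kappa$ times the weights. A ball is missed with probability $e^{-\kappa\Sigma}$, and one run of Dijkstra's algorithm tests this for all balls. With $O(\xi^{-2}\log(n/\ep))$ samples, we know all these probabilities to within $\xi/20$.

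We do this for all powers of two $\kappa$ in the relevant range. If $\Sigma>0$, some $\kappa$ has $\kappa\Sigma\in[1/2,1]$, so some observed frequency lies in $[0.3,0.7]$. Any such frequency determines $\Sigma$ to the required accuracy.

The $X_e$ are obtained from ball sums of facility weights, and the $G_a$ from ball sums of city weights, one for each radius $r_\ell$. In both cases the logarithm of the ratio between nonzero weights is $\tilde O(1/\ep)$. Assume from now on that all estimates are accurate.

Live rows have $X_e\le U+2$, so their weights $\exp(-\ep X_e)$ are known within a factor $e^{\pm2\ep}$, as Step 1(b) requires. Retired rows have $X_e\ge U-1$, so the output is feasible.

Scores never increase. Hence all columns have $G_a\le e^{O(\ep)}\lambda$, while the columns being multiplied have $G_a\ge e^{-O(\ep)}\lambda$. Let $Q$ be the sum of $\exp(-\ep X_e)$ over the live rows. An optimal solution covers every row, so
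\begin{equation}\label{weak}
Q\le Z^*\max_aG_a\le e^{O(\ep)}\lambda Z^*.
\end{equation}
A multiplication raises each live $X_e$ by at most $2$. If it adds $\Delta$ to the cost, it therefore lowers $Q$ by at least $\ep e^{-O(\ep)}\lambda\Delta\ge\ep e^{-O(\ep)}Q\Delta/Z^*$.

Initially $Q\le n(L+1)$, and $Q\ge e^{-\ep(U+2)}$ before each multiplication. So the cost added before the last multiplication is at most $e^{O(\ep)}Z^*(U+2+\ep U)$. The initial cost is at most $\ep\Lambda$, and the last multiplication contributes a factor $1+1/U$. Lemma~\ref{reduce} now gives the bound on the cost.

By \eqref{weak} there are $\tilde O(U)$ phases. A column that is multiplied covers a live row, so $x_a\le U+2$. A column active at the end of a phase was active throughout it, so each phase has $\tilde O(U)$ iterations.
\end{proof}

\subsection{Deriving the comparison inequality}

By the Dvoretzky--Kiefer--Wolfowitz inequality, with high probability the empirical distribution function of $d(i,B)$ is within $\delta^2$ of the true one, for every facility and round. Since $q_i$ is monotone in $d(i,B)$, its average over the trials is then within $\delta^2$ of its expectation, at every radius. In the analysis we replace the average by the expectation whenever this fails. That changes the run with probability at most $\ep/n$. Writing $q_i=q_i(B,\varrho_i)$, we thus have in every round
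\begin{equation}\label{calib}
|\E q_i-\delta|\le\delta^2.
\end{equation}

Fix a city $j$. Put $d_i=d(i,j)+\omega$ and $\Gamma=C_j(\bar y)/\ep+\omega$, and call facility $i$ \emph{local} if $d_i\le\Gamma$. By Markov's inequality, the local facilities have $\bar y$-mass at least $1-\ep$. So they start with $z$-mass at least $1+\ep$.

We follow a vector $0\le u\le z$ on the local facilities, which starts as the unit of $z$ nearest to $j$. Define
\[ y=\sum_iu_i,\qquad V=\sum_iu_id_i,\qquad b=\min(5\Gamma,\ d(j,S)+\omega), \]
\[ a=A(v)+2P(y-v),\qquad \varphi=aV+(1-y)b. \]
From here to the end of Section~\ref{solve}, $y\in[0,1]$ is this scalar. By concavity $a\ge A(y)\ge1$, and clearly $\varphi=O(\Gamma)$.

To update $u$, write the batch as $B=B'\cup B''$, where $B'$ and $B''$ are independent batches with intensities $\delta(z-u)$ and $\delta u$. Multiply each $u_i$ by $1-q_i$. If $B''=\{t\}$, also set $u_i=0$ for all $i$ with $ad_i\ge d_t$.

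The change in $\varphi$ is governed by the following inequality. An inequality of this kind is the comparison theorem of~\cite{OAI}, and the expression $\mathcal E$ is that of~\cite{HMM}. We prove it in Section~\ref{solve}.

\begin{lemma}\label{compare}
Let $v\in[0,1]$ and $y\in(0,1]$. Put $P=P(v)$, $\mu=2Py$, $a=A(v)+2P(y-v)$ and $\alpha=a-1$. Let $i$ and $t$ be independent samples from a distribution on a finite set. Suppose that $D_i,R_i\ge0$ and $q_{ti},s_i\in[0,1]$ satisfy $\E_iD_i=1$ and
\begin{equation}\label{adm}
R_i(1-Pq_{ti})\le D_i+D_t\qquad\text{whenever }q_{ti}<1.
\end{equation}
Put $\bar q_i=\E_tq_{ti}$ and
\begin{align*}
\mathcal E_i={}&(1-Ps_i)\big((1-\bar q_i)R_i-D_i-1\big)+\bar q_i\big(\alpha D_i+\mu-s_iPy(D_i+1)\big)\\
&-\E_t(1-q_{ti})(D_t-aD_i)^+.
\end{align*}
Then $\E_i\mathcal E_i\le2P(y-v)^2/y$.
\end{lemma}

\begin{lemma}\label{round}
In each round, the expected increase of $\varphi$ is $O(\delta^2\Gamma)$.
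\end{lemma}
\begin{proof}
If $y=0$ then $\varphi=b$, which cannot increase. Assume $y>0$, and at first hold $v$ fixed. Put $q_i'=q_i(B',\varrho_i)$ and $q_{ti}=q_i(\{t\},\varrho_i)$. Sample $i$ and $t$ from the distribution $u/y$.

The event $B''=\{t\}$ has probability $\delta u_t(1-O(\delta))$, and $|B''|\ge2$ has probability $O(\delta^2)$. Also $q_i$ is the maximum of $q'_i$ and the $q_{ti}$ with $t\in B''$, and $\E q_i'\le2\delta$. So \eqref{calib} gives
\begin{equation}\label{outside}
\E q'_i=\delta(1-y\bar q_i)+O(\delta^2).
\end{equation}

\emph{The case $B''=\{t\}$.} The new $b$ is at most $d_t$, and $a$ does not increase. So the new potential is at most
\[ d_t-\sum_iu_i(1-q_{ti})(d_t-ad_i)^++\Gamma\sum_iu_iq_i'. \]
The last term has expectation $O(\delta\Gamma)$.

\emph{The case $B''=\emptyset$.} Let $b'\le b$ be the new value of $b$. Expand $\varphi$ and use $2q_i'q_t'\le q_i'^2+q_t'^2$ in its quadratic term. The increase is at most
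\[ \sum_iu_iq_i'\big[b'-ad_i-2PV+Pq_i'(V+yd_i)\big]. \]
If $q'_i>0$, then $\min(d(i,B')+\omega,\Omega)\le\varrho_i(1-Pq_i')$. The triangle inequality and $b\le\Omega$ then give $b'\le d_i+\varrho_i(1-Pq_i')$. Put $s_i=\E q_i'^2/\E q_i'$, with $0/0=0$. By \eqref{outside}, up to an error $O(\delta^2\Gamma)$,
\begin{align*}
\E[q_i'b']&\le\delta(1-y\bar q_i)\min\big(b,\ d_i+\varrho_i(1-Ps_i)\big)\\
&\le\delta\big[(1-y)b+y(1-\bar q_i)\big(d_i+\varrho_i(1-Ps_i)\big)\big].
\end{align*}

\emph{Adding the cases.} Up to $O(\delta^2\Gamma)$, the expected increase is at most $\delta$ times
\begin{align*}
&V-y\varphi-\sum_{i,t}u_iu_t(1-q_{ti})(d_t-ad_i)^+\\
&+\sum_iu_i\big[(1-y)b+y(1-\bar q_i)\big(d_i+\varrho_i(1-Ps_i)\big)\big]\\
&+\sum_iu_i(1-y\bar q_i)\big[-ad_i-2PV+Ps_i(V+yd_i)\big].
\end{align*}
The terms in $b$ cancel. With $D_i=d_iy/V$ and $R_i=\varrho_iy/V$, what remains is
\[ V\big[1+3y-(1+y)a-2Py+y\,\E_i\mathcal E_i\big]. \]
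Condition \eqref{adm} holds, since $q_{ti}<1$ implies $\varrho_i(1-Pq_{ti})\le d(i,t)+\omega\le d_i+d_t$.

Finally, $v$ is replaced by $ve^{-\delta}$. The expected changes of $y$ and $V$ in the round are $O(\delta)$ and $O(\delta\Gamma)$. So this adds $-\delta vA''(v)(y-v)V+O(\delta^2\Gamma)$ in expectation. Direct substitution shows that
\begin{equation}\label{ode}
1+3v-(1+v)A(v)-vA'(v)=0.
\end{equation}
This identity and its derivative give
\[ 1+3y-(1+y)a-2Py-vA''(v)(y-v)=-2P(y-v)^2. \]
Lemma~\ref{compare} completes the proof.
\end{proof}

\subsection{Proving the comparison inequality}\label{solve}

As in~\cite{OAI}, the indices with small $D_i$ pay for the others. A single threshold turns out to be enough.

\begin{proof}[Proof of Lemma~\ref{compare}]
Each $\mathcal E_i$ is nondecreasing in $y$, so we may assume $\zeta:=y-v\ge0$. Concavity gives $2Pv\le A(v)-1\le v$, and hence $\mu\le\alpha\le y$. By \eqref{ode}, $A(v)-1=2v(1-P)/(1+v)$, so $(1-P)/(1+v)\ge P$. Therefore
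\[ 1-P-(A(v)-1)=\frac{(1-P)(1-v)}{1+v}\ge P\zeta, \]
and $\alpha\le1-P+P\zeta$. Define
\[ k(q)=\frac{(1-P)q}{1-Pq},\qquad \chi(w)=\max_{0\le q\le1}(wq-k(q)). \]
From $k(q)\ge(1-P)(q+Pq^2)$ we get $\chi(w)\le((w-1+P)^+)^2/(4P(1-P))$. In particular $\chi(\mu)\le\chi(\alpha)\le\kappa_1:=P\zeta^2/2$.

Put $\theta=1/a\ge1/2$. For a number $\kappa_0$ to be chosen later, put
\[ N=\max\big(\mu-1+\chi(1),\ P(1+y)-1\big),\qquad M=\big(\mu-\kappa_0-(1-\alpha+\kappa_1)\theta\big)^+. \]
We will choose $\kappa_0$ so that
\begin{equation}\label{cond}
\kappa_0\ge\chi(\mu),\qquad N\le\kappa_0,\qquad M\le\theta.
\end{equation}

Fix $i$, drop its index, and put $\psi=1-Ps$. The coefficient of $\bar q$ in $\mathcal E$ is $c=c_0+c_1D$, where
\[ c_0=\mu(1-s/2)\le\psi\mu,\qquad c_1=\alpha-sPy\le\psi\alpha. \]

\emph{Step 1: indices with $D<\theta$.} By \eqref{adm}, $(1-q_t)R\le(1-k(q_t))(D+D_t)$. Put $\lambda=\psi-(1-s)\chi(1)$. Since $\E_tD_t=1$, $\mathcal E$ is at most the mean over $t$ of
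\[ qc-\psi k(q)(D+D_t)-(1-q)(D_t-aD)^++\lambda(D_t-1),\qquad q=q_t. \]
We have $\psi k(q)+1-q\ge\lambda$ and $c_0-\lambda\le N$. Both inequalities are linear in $s$ and hold at $s=0$ and $s=1$. By the first, the displayed expression is largest at $D_t=0$ or at $D_t=aD$.

At $D_t=0$ it is at most $N+\kappa_1D$. At $D_t=aD$ it is affine in $D$ for fixed $q$. Its value there is at most $N$ for $D=0$, and at most $\chi(\alpha)\theta+\chi(\mu)$ for $D=\theta$. Using \eqref{cond}, in both cases
\begin{equation}\label{near}
\mathcal E\le\kappa_0+\kappa_1D+(N-\kappa_0)(1-aD).
\end{equation}

\emph{Step 2: indices with $D\ge\theta$.} Here $\mathcal E\le\psi J$, where $J=(1-\bar q)R-D-1+\bar q(\alpha D+\mu)$. Let $I=\{t:q_t=1\}$, $w=\Pr[I]$ and $w'=\E_t[D_t;I]$. Let $q$ be the mean of $q_t$ outside $I$, with $q=0$ if $w=1$. Averaging \eqref{adm} outside $I$ gives
\[ (1-\bar q)R\le(1-k(q))\big((1-w)D+1-w'\big). \]
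Hence
\[ J\le w(\alpha D+\mu-D)+(1-w)\big(q(\alpha D+\mu)-k(q)D\big)-w'-k(q)(1-w'). \]
The right side is nonincreasing in $w'$. So we may replace $w'$ by $\E_t[\min(D_t,1);I]$, which is at most $w$. This gives
\[ J\le\E_t\big[\alpha D+\mu-D-\min(D_t,1);\,I\big]+(1-w)(\kappa_1D+\kappa_0). \]
Since $D\ge\theta$, we have $\alpha D+\mu-D\le\kappa_0+\kappa_1D+M$. Since $M\le\theta\le1$, we have $M-\min(D_t,1)\le M(1-aD_t)^+$. Therefore
\begin{equation}\label{far}
\mathcal E\le\kappa_0+\kappa_1D+MH,\qquad\text{where }H=\E_t(1-aD_t)^+.
\end{equation}

As $\Pr[D\ge\theta]\le1-H$, inequalities \eqref{near} and \eqref{far} give
\begin{equation}\label{sum}
\E_i\mathcal E_i\le\kappa_0+\tfrac12P\zeta^2+(N-\kappa_0)H+MH(1-H).
\end{equation}
It remains to choose $\kappa_0$ satisfying \eqref{cond} so that this is at most $2P\zeta^2$.

\emph{Step 3: estimates in terms of $\zeta$.} Let $p$ be the value of the function $P(\cdot)$ at $1-\zeta$, so $p\le P$. Its power series in $\zeta$ has positive coefficients. They begin with $1-2/e$ and $2-5/e$ and sum to $1/2$. Thus
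\[ .264+.16\zeta\le p\le.265+.161\zeta+.076\zeta^2. \]
Since $-P'(v)\le\frac23P(v)$, we have $P\le pe^{2(1-y)/3}$. Maximizing over $y\in[0,1]$ gives
\[ \mu\le2p,\qquad\mu+P\le3p,\qquad\mu+.4P\le2.4p,\qquad P(1+y)\le2.1p. \]
The quantity $\chi(1)=P/(1+\sqrt{1-P})^2$ is convex in $P$. Checking $P=.264$ and $P=.5$ shows that $\chi(1)\le.4P-.028$. So
\[ N\le2.4p-1.028\le\bar N:=-.392+.387\zeta+.183\zeta^2. \]
Next, $1-\alpha\ge P(1-\zeta)\ge x:=.264-.104\zeta-.16\zeta^2$. Hence $\theta\ge1/(2-x)$, and
\[ (1-\alpha)\theta\ge\frac x{2-x}\ge.152-.07\zeta-.107\zeta^2, \]
by the tangent at $x=.264$. So
\[ \mu-(1-\alpha)\theta\le\bar M:=.378+.392\ze ta+.259\zeta^2. \]

\emph{Case $\zeta\le.36$.} Then $\mu+P\le3p\le1$, so $\chi(\mu)=0$. Take $\kappa_0=0$. We have $\bar N<0$ and $M\le\bar M\le.553<.557\le\theta$, so \eqref{cond} holds. Moreover,
\[ \bar N+\bar M=-.014+.779\zeta+.442\zeta^2\le\zeta(.75+.45\zeta). \]
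The last two terms of \eqref{sum} are therefore at most $\zeta^2(.75+.45\zeta)^2/(4\bar M)$. This is at most $\frac32p\zeta^2$, because
\[ (.75+.45\zeta)^2\le6(.378+.392\zeta)(.264+.16\zeta) \]
holds coefficient by coefficient.

\emph{Case $\zeta\ge.36$.} Then $P\zeta^2\ge.04$. Take $\kappa_0=\frac32P\zeta^2-.04$, which is at least $\kappa_1\ge\chi(\mu)$. Using $P\zeta^2\ge.264\zeta^2+.16\zeta^3$ and $\zeta^3\ge.75\zeta-.25$, we get
\begin{align*}
N-\kappa_0&\le-.292+.207\zeta-.213\zeta^2\le-.24,\\
M&\le.488+.182\zeta-.203\zeta^2\le.53.
\end{align*}
Also $\theta\ge\frac12+\frac x4$, so $M-\theta\le-.078+.208\zeta-.163\zeta^2<0$, and \eqref{cond} holds. The last two terms of \eqref{sum} are at most $.29^2/(4\cdot.53)<.04$.

In both cases $\E_i\mathcal E_i\le2P\zeta^2\le2P\zeta^2/y$.
\end{proof}

\subsection{The cost of the rounded solution}

\begin{lemma}\label{rounding}
Given $\bar y$ of total mass at least $1$, Steps 2 and 3 return a solution of expected cost at most
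\[ (1+O(\ep))\Big(\gamma\,f\cdot\bar y+(1+2e^{-\gamma})\sum_jC_j(\bar y)\Big)+O(\ep\Lambda). \]
\end{lemma}
\begin{proof}
By \eqref{calib}, each round multiplies $\E z_i$ by at most $1-\delta+\delta^2$. It opens $i$ with probability at most $\delta z_i$. So Step 2 opens $i$ with probability at most $(1+3\ep)\bar y_i/(1-\delta)$, and Step 3 with probability at most $(\gamma-1)(1+3\ep)\bar y_i$.

Fix a city $j$ and write $C_j=C_j(\bar y)$. Initially $\varphi\le(1+2/e)(C_j+\omega)$. At the end $b\le\varphi+5\Gamma y$, and $\E y\le(1-\delta+\delta^2)^T\le\ep^2$. Since $\delta^2T=O(\ep^2)$, Lemma~\ref{round} gives
\[ \E b\le(1+2/e)C_j+O(\ep C_j+\omega). \]

Next we show that $d(j,S)\le b$ with high probability. Suppose that no local $z_i$ has decreased so far. A batch then contains a local facility with probability at least $1-e^{-\delta(1+\ep)}>\delta+\delta^2$. When it does, $q_i(B,4\Gamma)=1$ for every local $i$. Hence $\varrho_i\le4\Gamma<\Omega$ for every local $i$.

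So the first decrease of a local $z_i$ is caused by an open facility within distance $5\Gamma-\omega$ of $j$. From then on, $d(j,S)\le b$. Until that happens, it happens in each round with probability at least $\delta$. Thus it fails to happen for some city with probability at most $n(1-\delta)^T\le\ep/n$. The output never costs more than $n\Lambda$, so this event and the failure of \eqref{calib} add $O(\ep\Lambda)$ to the expectation.

The batch of Step 3 contains the points of a Poisson process with intensities $(\gamma-1)u$, for the initial $u$. This process has a point with probability $1-e^{1-\gamma}$, independently of $b$. A random one of its points has expected distance at most $C_j$ from $j$. So the expected connection cost of $j$ is at most
\[ (1-e^{1-\gamma})C_j+e^{1-\gamma}\E b\le(1+2e^{-\gamma})C_j+O(\ep C_j+\omega).\qedhere \]
\end{proof}

Take $\gamma=\alpha_*$, so that $1+2e^{-\gamma}=\gamma$. Repeat Steps 2 and 3 independently $O(\ep^{-1}\log n)$ times and keep the cheapest output. By Markov's inequality, with high probability its cost is within a factor $1+\ep$ of the bound in Lemma~\ref{rounding}. Together with Lemma~\ref{frac}, and after rescaling $\ep$, this proves the following.

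\begin{theorem}\label{main2}
In the shortest-path metric of a connected undirected graph with $n$ vertices and $m$ edges, a solution of cost at most $(\alpha_*+\ep)\LP$ can be found with high probability in $m(\ep^{-1}\log n)^{O(1)}$ time.
\end{theorem}

\section{The tradeoff between facility and connection costs}

Let $F_{SOL}$ and $C_{SOL}$ be the facility and connection costs of a solution $SOL$. It is shown in~\cite{JMMSV}, under a complexity assumption, that a guarantee $\gamma_fF_{SOL}+\gamma_cC_{SOL}$ requires $\gamma_c\ge1+2e^{-\gamma_f}$. We can approach every point of this curve with one solution.

\begin{theorem}\label{tradeoff}
In the setting and time of Theorem~\ref{main2}, one can find a solution that, with high probability, costs at most
\[ (1+\ep)\big(\gamma F_{SOL}+(1+2e^{-\gamma})C_{SOL}\big) \]
simultaneously for every $\gamma\ge1$ and every integral or fractional solution $SOL$.
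\end{theorem}
\begin{proof}
For a fixed $\gamma$, run Step 1 with the opening costs multiplied by $\gamma/(1+2e^{-\gamma})$. Then run Steps 2 and 3 on the original instance, with repetitions as above. The multiplier is at least $1/2$, so $\Lambda$ is at most twice the LP value of the scaled instance. Lemmas~\ref{frac} and~\ref{rounding} therefore give the bound for this $\gamma$ and all $SOL$, with $O(\ep)$ in place of $\ep$.

Do this for $\gamma=1,1+\ep,1+2\ep,\dots$ up to $1+\ln(1/\ep)$, and keep the cheapest solution. Rounding any $\gamma\ge1$ down to this grid raises $1+2e^{-\gamma}$ by $O(\ep)$.
\end{proof}

\section{Discussion}

Both algorithms treat the LP as something to be sampled. In Algorithm 1, accuracy $n_f^{-1/2}$ costs only a logarithmic factor more than reading the input, and this is exactly the accuracy at which the rounding absorbs the error. In Algorithm 2, the rounding needs to know only how far each facility is from a random batch, and a graph supplies this cheaply.

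Two questions remain open. First, can ratio exactly $\alpha_*$ be reached in nearly linear time on sparse graphs? The margin of $n_f^{-1/2}$ is too small for our estimates there. For a related reason, Theorem~\ref{main1} needs access to the distances between facilities. When only the complete bipartite graph between cities and facilities is given, what we obtain in nearly linear time is $\alpha_*+\ep$, by Theorem~\ref{main2}. Second, can the randomness be removed from Theorem~\ref{main1} without losing its running time?

\end{document}
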